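# The relative index theorem for non-compact modifications, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative index theorem computes the difference of the indices of two elliptic operators that agree outside compact sets. We remove the compactness assumption. Let two first-order elliptic Fredholm operators, with coercivity constants $\gamma_1,\gamma_2$ at infinity, differ on a possibly infinite family of compact pieces. The relative index formula holds if the asymptotic distance between the pieces exceeds $\pi/(2\operatorname{AGM}(\gamma_1,\gamma_2))$, where AGM is the arithmetic–geometric mean. This threshold is optimal for every pair $\gamma_1,\gamma_2$ and in every dimension. We also prove a cut-and-paste theorem across non-compact necks, again with optimal constants, and an extension to operators of arbitrary order.

## 1. Introduction

### 1.1 Previous results

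Let $D_1,D_2$ be elliptic Fredholm operators that agree outside compact sets $K_1,K_2$. The relative index formula is
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\int_{K_1}\alpha_{D_1}-\int_{K_2}\alpha_{D_2},\tag{1}$$
where $\alpha_D$ is the local index density. It is due to Gromov and Lawson [GL] for generalised Dirac operators. Bär and Ballmann [BB] proved it for Dirac-type operators, and Bandara [Ba, Theorem 1.1] for general complete first-order elliptic operators. Its companion is Bunke's cut-and-paste identity [Bu],
$$\operatorname{ind}D_{11}+\operatorname{ind}D_{22}=\operatorname{ind}D_{12}+\operatorname{ind}D_{21}.\tag{2}$$

The most general versions I know are those of Fries [F, Theorems 1.1 and 1.2]. They allow arbitrary order and many hypoelliptic operators, and do not need completeness. They still require the $K_i$ to be compact and the gluing region to be precompact. Nazaikinskii's abstract version [N] assumes that the operator commutes with cut-offs modulo compact operators.

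I know two kinds of results for non-compact modifications.

- Roe [R] and Bunke and Engel [BE] prove relative index theorems in coarse $K$-theory, under pointwise positivity of the Weitzenböck term. These do not in general determine Fredholm indices; see [R, §3].
- Braverman and Shi [BS] prove a splitting theorem along non-compact hypersurfaces for strongly Callias-type operators. Such operators have discrete spectrum.

This paper treats non-compact modifications of arbitrary first-order elliptic Fredholm operators. Commutators with cut-offs are then no longer relatively compact, and both (1) and (2) can fail. We find sharp conditions under which they hold.

### 1.2 Setting

Manifolds have no boundary and carry a smooth positive density. Bundles are Hermitian. Operators are elliptic differential operators of order $m\ge1$, and $m=1$ unless stated otherwise.

No completeness is assumed. We use either the minimal closed realisation for all operators or the maximal one for all operators. Then $D^*$ is the maximal, respectively minimal, realisation of the formal adjoint. For complete operators the two choices coincide. Put
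$$\mathcal D=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}.$$
The density $\alpha_D$ is the constant term in the small-time expansion of the pointwise supertrace of $e^{-\tau\mathcal D^2}$.

The **gap** $\gamma(D)\in[0,\infty]$ is the supremum of all $a\ge 0$ for which there is a compact set $C$ with
$$\|\mathcal Du\|\ge a\|u\|\quad\text{for all }u\in\operatorname{dom}\mathcal D\text{ supported outside }C.\tag{3}$$
The operator $D$ is Fredholm if and only if $\gamma(D)>0$; see §2.

For $m=1$ define the symbol by $\sigma(df)=[D,f]$. Let $\operatorname{dist}$ be the length metric of the norm on $TM$ dual to $\xi\mapsto\|\sigma(\xi)\|$. If $D$ is of Dirac type, that is $\sigma(\xi)^*\sigma(\xi)=|\xi|^2$, this is the Riemannian distance.

For $a_1,a_2>0$ put
$$\ell(a_1,a_2)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{a_1^2\cos^2\theta+a_2^2\sin^2\theta}}=\frac{\pi}{2\operatorname{AGM}(a_1,a_2)}.$$
The second equality is Gauss's formula. We set $\ell=0$ if one argument is infinite.

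Throughout, $D_i$ acts on $M_i$, and the two operators **agree outside closed sets** $K_i\subset M_i$. This means that $M_1\setminus K_1$ and $M_2\setminus K_2$ are identified with one manifold $U$, compatibly with the densities, Hermitian bundles and operators. We write $\gamma_i=\gamma(D_i)$.

### 1.3 New results

We say that $D_1,D_2$ **differ by the pieces** $K_i^k$, finitely or countably many, if:

- $K_i=\bigcup_kK_i^k$, with each $K_i^k$ compact;
- the $K_i^k$ have compact neighbourhoods $L_i^k$ that are pairwise disjoint and locally finite in $M_i$;
- $L_1^k\setminus K_1^k=L_2^k\setminus K_2^k$ in $U$.

The **separation** $\operatorname{sep}\in[0,\infty]$ is the supremum of all $r\ge0$ such that, for every compact $C\subset M_1$,
$$\operatorname{dist}\big(K_1^k,\ C\cup(K_1\setminus K_1^k)\big)\ge r\quad\text{for all but finitely many }k.$$
If $\operatorname{dist}$ is complete, $C$ can be omitted. Put
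$$\nu_k=\int_{K_1^k}\alpha_{D_1}-\int_{K_2^k}\alpha_{D_2}.$$

**Theorem A.** *Let $D_1,D_2$ be first-order elliptic Fredholm operators that differ by pieces, and suppose that*
$$\operatorname{sep}>\ell(\gamma_1,\gamma_2).$$
*Then each $\nu_k$ is an integer, all but finitely many vanish, and*
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\sum_k\Big(\int_{K_1^k}\alpha_{D_1}-\int_{K_2^k}\alpha_{D_2}\Big).$$

Bandara's formula is the case of one piece, with $L_i$ the compact side of his separating hypersurface. In that case $\operatorname{sep}=\infty$, so the hypothesis is automatic. In general it suffices that $\operatorname{sep}\cdot\sqrt{\gamma_1\gamma_2}>\pi/2$. No bound is imposed on the size, geometry or topology of the pieces.

For the second theorem let $K_i=X_i\sqcup Y_i$, with $X_i,Y_i$ arbitrary closed sets. A **profile of width** $r>0$ is a pair of locally Lipschitz functions $t:M_i\to[0,r]$ such that:

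- they agree on $U$;
- $t=0$ near $X_i$ and $t=r$ near $Y_i$;
- $\|\sigma(dt)\|\le1$ almost everywhere outside a compact subset of $U$.

Assume that a profile exists. The **width** $w$ of the neck $U$ is the supremum of the widths of all profiles. For a collar of a compact hypersurface, $w=\infty$.

Gluing $X_i\cup U$ to $U\cup Y_j$ along $U$ gives a manifold $M_{ij}$. It is Hausdorff because $t$ separates $X_i$ from $Y_j$. It carries an operator $D_{ij}$, and $D_{ii}=D_i$. Write $\gamma_{ij}=\gamma(D_{ij})$.

**Theorem B.** *Let $D_{11},D_{22}$ be first-order elliptic Fredholm operators.*

1. *If $w>\ell(\gamma_{11},\gamma_{22})$, then $D_{12}$ and $D_{21}$ are Fredholm and (2) holds.*
2. *If $D_{12},D_{21}$ are Fredholm and $w\big(\min(\gamma_{11},\gamma_{22})+\min(\gamma_{12},\gamma_{21})\big)>\pi/2$, then (2) holds.*

Each of the three inequalities is optimal, and equality does not suffice.

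**Theorem C.** *Let $a_1,a_2,a,b\in(0,\infty)$. The following occur for Dirac-type operators on complete Riemannian manifolds.*

1. *In every dimension: $\gamma_i=a_i$, $\operatorname{sep}=\ell(a_1,a_2)$ and all $\nu_k=0$, but $\operatorname{ind}D_1\ne\operatorname{ind}D_2$.*
2. *On $\mathbb R$: $\gamma_{ii}=a_i$ and $w=\ell(a_1,a_2)$, but $D_{12}$ is not Fredholm.*
3. *On a flat cylinder: $\gamma_{11}=\gamma_{22}=a$, $\gamma_{12}=\gamma_{21}=b$ and $w(a+b)=\pi/2$, but (2) fails.*

Finally, Theorem A extends to all orders, with a constant that is not claimed to be sharp. We use the terminology of [S].

**Theorem D.** *Let $D_1$ be a $C^\infty$-bounded, uniformly elliptic operator of order $m\geq 1$, on a Riemannian manifold and bundles of bounded geometry. There is a constant $\Lambda$, depending only on these data, with the following property. Suppose that $D_2$ is elliptic of order $m$, that $D_1,D_2$ are Fredholm and differ by pieces, and that the Riemannian separation satisfies*
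$$\operatorname{sep}\cdot\min(1,\gamma_1,\gamma_2)>\Lambda .$$
*Then the conclusion of Theorem A holds.*

In particular, Fredholmness alone suffices when the distances between the pieces tend to infinity, however slowly. We do not treat the hypoelliptic operators or $C^*$-algebra coefficients of [F].

## 2. Preliminaries

In §2 and §3 the order $m$ is arbitrary. Domains carry the graph norm.

By elliptic regularity, $H^m_{\rm comp}\subset\operatorname{dom}\mathcal D\subset H^m_{\rm loc}$. Hence every $\chi\in C_c^\infty(M)$ preserves the domain. By Rellich's theorem, $\chi$ and $[\mathcal D,\chi]$ are compact from the domain to $L^2$. We write $q(u)$ for any finite sum of terms $\|Zu\|$ with $Z$ compact on the domain in question.

Suppose (3) holds, and let $\chi\in C_c^\infty(M,[0,1])$ equal $1$ near $C$. Applying (3) to $(1-\chi)u$ gives, for every $u\in\operatorname{dom}\mathcal D$,
$$a\|u\|\le\|\mathcal Du\|+\|[\mathcal D,\chi]u\|+a\|\chi u\|=\|\mathcal Du\|+q(u).\tag{4}$$

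Peetre's lemma states that a bounded operator $T:\mathcal X\to\mathcal Y$ between Hilbert spaces has finite-dimensional kernel and closed range if and only if $\|u\|_{\mathcal X}\le\mathrm{const}\,\|Tu\|+q(u)$. So (4) shows that $D$ is Fredholm if $\gamma(D)>0$. If $\gamma(D)=0$, there are weakly null unit vectors $u_n$ with $\mathcal Du_n\to0$, so $D$ is not Fredholm. This equivalence is known; see [BB, F].

**Lemma 1.** *Let $A,R:\mathcal X\to\mathcal Y$ be bounded, with $A$ Fredholm. Suppose that $\|Ry\|\le\kappa\|Ay\|+q(y)$ with $\kappa<1$. Then $A-R$ is Fredholm and has the same index as $A$.*

*Proof.* For $\lambda\in[0,1]$ we have $(1-\kappa)\|Ay\|\le\|(A-\lambda R)y\|+q(y)$. By Peetre's lemma, every $A-\lambda R$ is semi-Fredholm. The index is constant along norm-continuous paths of semi-Fredholm operators [K, IV.5]. ∎

We also use two standard facts about the smooth kernel of $e^{-\tau\mathcal D^2}$ as $\tau\to0$.

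**(H1)** If $D_1,D_2$ agree on $U$, their heat kernels differ by $O(\tau^\infty)$ in $C^\infty(U\times U)$.

**(H2)** The pointwise supertrace has a locally uniform asymptotic expansion in powers of $\tau^{1/2m}$, with locally determined coefficients.

For (H1), extend the difference of the kernels by zero to $\tau\le0$. It solves the parabolic system $(2\partial_\tau+\mathcal D_x^2+(\mathcal D^2)_y^{\mathsf T})k=0$ in distributions. It is therefore smooth across $\tau=0$.

The same argument compares $\mathcal D^2$ on a small ball with an extension to a closed manifold that is self-adjoint and has positive definite principal symbol. So (H2) follows from the closed case [G, Chapter 1]. It also shows that $\alpha_D$ is the density used in [Ba].

Finally, suppose that $D_1,D_2$ differ by pieces. *A function on $M_1$ that is constant near each $K_1^k$ extends from $U$ to $M_2$, with the same constant value near $K_2^k$.* Indeed, let $O\subset L_1^k$ be an open neighbourhood of $K_1^k$. Then $L_1^k\setminus O$ is a compact subset of $U$, so $L_2^k\setminus(L_1^k\setminus O)$ is a neighbourhood of $K_2^k$. We use such extensions without further comment.

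## 3. Finitely many pieces

We need (1) in our setting. The proof patches parametrices, in the spirit of [GL]. It requires no extension of $D_i$ to a closed manifold.

**Proposition 2.** *Suppose $D_1,D_2$ differ by finitely many pieces. Then $\gamma_1=\gamma_2$. If this number is positive, (1) holds.*

*Proof.* Merge the pieces into one, $K_i\subset L_i$. Choose real smooth functions $\eta,\chi,\psi$ on $M_1$ and $M_2$, agreeing on $U$, such that:

- $1-\eta$, $\chi$ and $\psi$ are supported in $L_i$;
- $\eta=0$ near $K_i$;
- $\chi=1$ near $\operatorname{supp}(1-\eta)$, and $\psi=1$ near $\operatorname{supp}\chi$.

Multiplication by $\eta$ maps either domain into the other. So the two domains contain the same sections supported outside $L_i$, and $\gamma_1=\gamma_2$.

Assume that this number is positive. Let $\Pi$ be the projection onto $\ker\mathcal D_1$, and let $G$ be the Green operator of $\mathcal D_1$. Put
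$$H_i=e^{-\tau\mathcal D_i^2},\qquad Q_i=\int_0^\tau\mathcal D_ie^{-\tau'\mathcal D_i^2}\,d\tau',\qquad P_i=\psi Q_i\chi+\eta G(1-\chi).$$
Then $P_i$ is odd and maps $L^2$ boundedly into $\operatorname{dom}\mathcal D_i$. Since $\mathcal D_iQ_i=1-H_i$, we get
$$
\begin{aligned}
Z_i:=1-\mathcal D_iP_i&=\psi H_i\chi+\eta\Pi(1-\chi)-[\mathcal D,\psi]Q_i\chi-[\mathcal D,\eta]G(1-\chi),\\
Z_i':=1-P_i\mathcal D_i&=\psi H_i\chi+\eta\Pi(1-\chi)+(\psi Q_i-\eta G)[\mathcal D,\chi].
\end{aligned}
$$
Using $Q_1-G=-GH_1$, the last term of $Z_i'$ equals
$$(1-\eta)Q_i[\mathcal D,\chi]-(1-\psi)G[\mathcal D,\chi]-\psi\eta GH_1[\mathcal D,\chi]+\psi\eta(Q_i-Q_1)[\mathcal D,\chi].\tag{5}$$

A bounded operator is trace class if it, or its adjoint, maps $L^2$ into smooth sections supported in a fixed compact set. This applies to $\psi H_i\chi$. The other terms are handled as follows.

- In the last two terms of $Z_i$ and the first two terms of (5), the outer factors have disjoint supports. These terms are trace class by elliptic regularity, and their graded blocks have trace zero.
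- The finite-rank term $\eta\Pi(1-\chi)$ and the third term of (5) are trace-class operators on $L^2(U)$ that do not depend on $i$.
- By (H1), the last term of (5) has a smooth compactly supported kernel of size $O(\tau^\infty)$.

We now use Calderón's formula
$$\operatorname{ind}D_i=\operatorname{Tr}(Z_i'|_{\rm even})-\operatorname{Tr}(Z_i|_{\rm odd}).$$
To check it here, note that $Z_i'=1$ on $\ker D_i$, that $Z_i^*=1$ on $\ker D_i^*$, and that $D_iZ_i'=Z_iD_i$ on $\operatorname{dom}D_i$. Thus $D_i$ conjugates the compressions of $Z_i'$ and $Z_i$ to the spectral subspaces of $D_i^*D_i$ and $D_iD_i^*$ for $(0,n]$. These compressions have equal traces, and the formula follows as $n\to\infty$.

Subtracting the formulas for $i=1,2$ gives
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\int_{M_1}\chi\operatorname{str}H_1(x,x)-\int_{M_2}\chi\operatorname{str}H_2(x,x)+O(\tau^\infty).$$
Take constant terms using (H2). Since $\alpha_{D_1}=\alpha_{D_2}$ on $U$, we obtain (1). ∎

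## 4. Proof of Theorem B

### 4.1 The rotation

Let $t$ be a profile of width $r$. Let $\vartheta:[0,r]\to[0,\pi/2]$ be smooth, with $\vartheta(0)=0$ and $\vartheta(r)=\pi/2$. Put
$$\theta=\vartheta(t),\qquad c=\cos\theta,\qquad s=\sin\theta.$$
These functions are defined on all four manifolds. The bundle map $\sigma(d\theta)$ is bounded and supported in $U$.

Since $c$ vanishes near $Y_1$ and $Y_2$, multiplication by $c$ is a bounded map $\operatorname{dom}\mathcal D_{ij}\to\operatorname{dom}\mathcal D_{il}$. Likewise $s$ gives a bounded map $\operatorname{dom}\mathcal D_{ij}\to\operatorname{dom}\mathcal D_{lj}$. For maximal domains this is the Leibniz rule. For minimal domains it follows by density, since $C_c^\infty$ is mapped into $H^1_{\rm comp}$. For the same reason, every smooth function of $t$ preserves each domain.

Put $A=D_{11}\oplus D_{22}$ and $B=D_{12}\oplus D_{21}$. Following Bunke [Bu], define
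$$V(u,v)=(cu-sv,\ su+cv).$$
This is a unitary from $L^2(M_{12})\oplus L^2(M_{21})$ to $L^2(M_{11})\oplus L^2(M_{22})$. It maps $\operatorname{dom}B$ isomorphically onto $\operatorname{dom}A$. The Leibniz rule gives
$$V^*AV=B+Z,\qquad Z=\begin{pmatrix}0&-\sigma(d\theta)\\ \sigma(d\theta)&0\end{pmatrix}.\tag{6}$$
For a compact neck $Z$ is relatively compact, and (2) follows at once. In our situation $Z$ is only bounded.

### 4.2 Part 1: the Fredholm property

Choose finite $0<a_i<\gamma_{ii}$ and a profile of width $r>\ell(a_1,a_2)$. Let $C_i\subset M_i$ be compact sets for which (3) holds with constant $a_i$. Put
$$\kappa=\ell(a_1,a_2)/r<1,\qquad \Delta(\theta)=\sqrt{a_1^2\cos^2\theta+a_2^2\sin^2\theta}.$$
Let $\vartheta$ solve $\vartheta'=\kappa\Delta(\vartheta)$ with $\vartheta(0)=0$. By the definition of $\ell$, we have $\vartheta(r)=\pi/2$. Write $\Delta$ also for the function $\Delta(\theta)$ on the manifolds. Then
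$$\|\sigma(d\theta)\|\le\kappa\Delta\quad\text{wherever }\|\sigma(dt)\|\le1.\tag{7}$$
The symbol of $\mathcal D$ has the same norm as that of $D$, and we also denote it by $\sigma$.

**Lemma 3.** *Let $u\in\operatorname{dom}\mathcal D_{12}$. Suppose that $cu$ is supported outside $C_1$, that $su$ is supported outside $C_2$, and that $\|\sigma(dt)\|\le1$ almost everywhere on $\operatorname{supp}u$. Then*
$$\|\mathcal D_{12}u\|\ge\sqrt{1-\kappa^2}\,\min(a_1,a_2)\,\|u\|.$$

*Proof.* We have
$$\mathcal D_{11}(cu)=c\mathcal D_{12}u-s\sigma(d\theta)u,\qquad \mathcal D_{22}(su)=s\mathcal D_{12}u+c\sigma(d\theta)u.$$
The cross terms cancel in the sum of the squared norms, as in the IMS localisation formula. Therefore
$$\|\Delta u\|^2=a_1^2\|cu\|^2+a_2^2\|su\|^2\le\|\mathcal D_{12}u\|^2+\|\sigma(d\theta)u\|^2\le\|\mathcal D_{12}u\|^2+\kappa^2\|\Delta u\|^2.$$
Since $\Delta\ge\min(a_1,a_2)$, the claim follows. ∎

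The hypotheses hold if $\operatorname{supp}u$ avoids $C_1\cap\operatorname{supp}c$, $C_2\cap\operatorname{supp}s$ and the exceptional set of the profile. These are compact subsets of $M_{12}$. So $D_{12}$ is Fredholm. Since $\ell$ is symmetric, exchanging the labels $1$ and $2$ shows that $D_{21}$ is Fredholm.

### 4.3 Part 1: the index identity

The term $Z$ need not be small compared with $A$. We therefore remove only its lower left entry, by a perturbation adapted to the two gaps. For $y=(y_1,y_2)$ define
$$Ry=(-s\zeta,\ c\zeta),\qquad \zeta=\Delta^{-2}\,\sigma(d\theta)\,(a_1^2c\,y_1+a_2^2s\,y_2).$$
This is a bounded operator on $L^2$. By (7) and the Cauchy–Schwarz inequality, outside a compact subset of $U$ we have
$$|Ry|\le\kappa\big(a_1^2|y_1|^2+a_2^2|y_2|^2\big)^{1/2}.$$
Together with (4), this gives $\|Ry\|\le\kappa\|Ay\|+q(y)$. By Lemma 1, $\operatorname{ind}(A-R)=\operatorname{ind}A$.

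For $y=V(u,v)$ we have
$$a_1^2c\,y_1+a_2^2s\,y_2=\Delta^2u+(a_2^2-a_1^2)sc\,v.$$
Also $d\log\Delta=\Delta^{-2}(a_2^2-a_1^2)sc\,d\theta$ and $Ry=V(0,\zeta)$. Hence
$$V^*RV(u,v)=\big(0,\ \sigma(d\theta)u+\sigma(d\log\Delta)v\big).$$
Since $D_{21}-\sigma(d\log\Delta)=\Delta D_{21}\Delta^{-1}$, equation (6) yields
$$V^*(A-R)V=\begin{pmatrix}D_{12}&-\sigma(d\theta)\\ 0&\Delta D_{21}\Delta^{-1}\end{pmatrix}.$$
Multiplication by $\Delta$ is an automorphism of $L^2$ and of $\operatorname{dom}D_{21}$. So this triangular operator has Fredholm diagonal entries, and its index is $\operatorname{ind}D_{12}+\operatorname{ind}D_{21}$. This proves (2).

### 4.4 Part 2

Choose finite positive numbers $a<\min(\gamma_{11},\gamma_{22})$ and $b<\min(\gamma_{12},\gamma_{21})$, and a profile of width $r$, such that
$$\kappa:=\frac{\pi}{2r(a+b)}<1.$$
Take $\theta=\pi t/(2r)$. Then $\|Zz\|\le\kappa(a+b)\|z\|+q(z)$. With $\lambda=a/(a+b)$, estimate (4) gives
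$$\|\lambda Zz\|\le\kappa\|V^*AVz\|+q(z),\qquad \|(1-\lambda)Zz\|\le\kappa\|Bz\|+q(z).$$
By (6), $V^*AV-\lambda Z=B+(1-\lambda)Z$. Lemma 1 shows that the left side has index $\operatorname{ind}A$ and the right side has index $\operatorname{ind}B$. ∎

## 5. Proofs of Theorems A and D

By Proposition 2 we may assume that the pieces are indexed by $\mathbb N$. For $S\subset\mathbb N$, let $M_S$ and $D_S$ be obtained from $M_1$ and $D_1$ by replacing $L_1^k$ with $L_2^k$ for all $k\in S$. Thus $D_\emptyset=D_1$ and $D_{\mathbb N}=D_2$. A given compact subset of $M_1$ is also a subset of $M_S$ once $\min S$ is large.

### 5.1 Distant pieces do not change the index

**Proposition 4.** *Let $D_1,D_2$ be Fredholm, of any order $m$. Suppose there are constants $b,\beta>0$ and a compact $C_1\subset M_1$ with the following property. For every compact $C\subset M_1$ there is $n$ such that, for all $S\subset\{k\ge n\}$:*

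*(a) $\|\mathcal D_Su\|\ge b\|u\|$ for all $u\in\operatorname{dom}\mathcal D_S$ supported outside $C_1$;*

*(b) multiplication by some function $c_S$, equal to $1$ on $C$, maps $\operatorname{dom}\mathcal D_S$ to $\operatorname{dom}\mathcal D_1$ with norm at most $\beta$.*

*Then the conclusion of Theorem A holds.*

*Proof.* We claim that there is $n_0$ such that $D_S$ is Fredholm and $\operatorname{ind}D_S=\operatorname{ind}D_1$ for all $S\subset\{k\ge n_0\}$.

Fredholmness follows from (a). If the claim fails, there are sets $S_n$ with $\min S_n\to\infty$ and $\operatorname{ind}D_{S_n}\ne\operatorname{ind}D_1$. We may assume that they satisfy (a) and (b), with functions $c_n$ that equal $1$ on any given compact set for large $n$.

We use a Grushin problem. Let $p=\dim\ker D_1$ and $p'=\dim\ker D_1^*$. Choose linear maps $j_+$ on $\mathbb C^p$ and $j_-$ on $\mathbb C^{p'}$, with values in $C_c^\infty$, that are $L^2$-close to isometries onto these two kernels. Then
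$$\widehat D(u,z)=(D_1u+j_-z,\ j_+^*u)$$
is a bijection $\operatorname{dom}D_1\oplus\mathbb C^{p'}\to L^2\oplus\mathbb C^p$. Indeed, this holds for the isometries themselves, and invertibility is an open condition.

For large $n$ the same formula with $D_{S_n}$ defines an operator $\widehat D_n$. Its index is $\operatorname{ind}D_{S_n}-\operatorname{ind}D_1\ne0$. So $\widehat D_n$ or its $L^2$-adjoint has a nonzero kernel. The adjoint has the same form, with $D^*$ in place of $D$ and $j_\pm$ exchanged. The two cases are therefore treated identically. Passing to a subsequence, assume that
$$\widehat D_n(u_n,z_n)=0,\qquad\|u_n\|^2+|z_n|^2=1.$$

The $u_n$ are bounded in graph norm. By (b), along a further subsequence, $c_nu_n\rightharpoonup v$ in $\operatorname{dom}D_1$ and $z_n\to z$. On each compact set $c_nu_n=u_n$ for large $n$, so $\widehat D(v,z)=0$. Hence $v=0$ and $z=0$.

Fix a cut-off $\chi$ equal to $1$ near $C_1$. By (a) and (4), for large $n$,
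$$b\|u_n\|\le\|j_-z_n\|+\|[D_1,\chi]c_nu_n\|+b\|\chi c_nu_n\|.$$
The right side tends to zero, because $\chi$ and $[D_1,\chi]$ are compact on $\operatorname{dom}D_1$. This contradicts the normalisation and proves the claim.

By Proposition 2, $\nu_k=\operatorname{ind}D_1-\operatorname{ind}D_{\{k\}}$. This is an integer, and it vanishes for $k\ge n_0$. For $S=\{k\ge n_0\}$, the operators $D_S$ and $D_2$ differ by finitely many pieces. So Proposition 2 also gives
$$\operatorname{ind}D_1-\operatorname{ind}D_2=\operatorname{ind}D_S-\operatorname{ind}D_2=\sum_{k<n_0}\nu_k.\qquad∎$$

### 5.2 Proof of Theorem A

Choose finite $0<a_i<\gamma_i$ and $r,\delta>0$ with
$$\ell(a_1,a_2)<r<r+2\delta<\operatorname{sep}.$$
Let $C_1,C_2,\kappa,\vartheta$ be as in §4.2. Define a compact subset of $M_1$ by
$$C_2'=\Big(C_2\setminus\bigcup_k\operatorname{int}L_2^k\Big)\ \cup\bigcup_{k:\,L_2^k\cap C_2\ne\emptyset}L_1^k.$$

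Let $C\subset M_1$ be compact. Enlarge it so that it contains $C_1\cup C_2'$. Choose $n$ such that, for $k\ge n$, we have $L_1^k\cap C=\emptyset$, $L_2^k\cap C_2=\emptyset$, and
$$\operatorname{dist}\big(K_1^k,\ C\cup(K_1\setminus K_1^k)\big)\ge r+2\delta.\tag{8}$$
For $S\subset\{k\ge n\}$ put $Y_i=\bigcup_{k\in S}K_i^k$ and $X_i=K_i\setminus Y_i$. Then $D_{12}=D_S$. On $M_1$ define
$$t=\min\big\{r,\ \max\{0,\ r+\delta-\operatorname{dist}(\cdot,Y_1)\}\big\}.$$

This function is $1$-Lipschitz for $\operatorname{dist}$. It is therefore locally Lipschitz, and $\|\sigma(dt)\|\le1$ wherever it is differentiable. It equals $r$ near $Y_1$ and $0$ near $X_1\cup C$. Its extension to $M_2$ vanishes near $C_2$, by the definition of $C_2'$. So $t$ is a profile of width $r$ with empty exceptional set.

Since $s$ vanishes near $C_2$, Lemma 3 gives (a) with $b=\sqrt{1-\kappa^2}\min(a_1,a_2)$. The function $c_S=\cos\theta$ gives (b), since $\|\sigma(d\theta)\|\le\max(a_1,a_2)$. The constants do not depend on $C$ or $S$, so Proposition 4 applies. ∎

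### 5.3 Proof of Theorem D

Bounded geometry provides a cover of $M_1$ by coordinate balls $B_\mu=B(x_\mu,\varepsilon)$, with $\varepsilon\le\frac12$, whose doubles have bounded multiplicity. It also provides a subordinate partition of unity $\varphi_\mu$ with uniformly bounded derivatives. Uniform ellipticity gives the interior estimates
$$\|u\|_{H^m(B_\mu)}\le\mathrm{const}\,\big(\|\mathcal D_1u\|_{L^2(2B_\mu)}+\|u\|_{L^2(2B_\mu)}\big),$$
uniformly in $\mu$. See [S, Appendix 1].

Put $a=\frac12\min(1,\gamma_1,\gamma_2)$, and choose $C_1,C_2$ as in (3) for this constant. Let $12\le r<\operatorname{sep}$. Take $C,n,S,X_i,Y_i$ as in §5.2, with lower bound $r$ in (8).

Let $f$ equal $\pi/2$ where $\operatorname{dist}(\cdot,Y_1)\le r/4$, equal $0$ where $\operatorname{dist}(\cdot,Y_1)\ge3r/4$, and be affine in this distance in between. It is $(\pi/r)$-Lipschitz. Put
$$\theta=\sum_\mu f(x_\mu)\varphi_\mu.$$
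For $j\ge1$ we have $\nabla^j\theta(x)=\sum_\mu(f(x_\mu)-f(x))\nabla^j\varphi_\mu(x)$, so $|\nabla^j\theta|\le\mathrm{const}_j/r$. Moreover $\theta=\pi/2$ near $Y_1$, and $\theta=0$ near $X_1\cup C$. The extension of $\theta$ to $M_2$ vanishes near $C_2$, as before.

The support of $d\theta$ has distance at least $5/2$ from $K_1$. Hence $2B_\mu\subset U$ whenever $B_\mu$ meets it. Summing the interior estimates over these balls gives, for $\phi=c=\cos\theta$ and for $\phi=s=\sin\theta$,
$$\|[\mathcal D,\phi]u\|\le\frac{\Lambda_0}{r}\big(\|\mathcal D_Su\|+\|u\|\big),\qquad u\in\operatorname{dom}\mathcal D_S.$$
Here $\Lambda_0$ depends only on the data on $M_1$.

As in §4.1, it follows that $c$ and $s$ map $\operatorname{dom}\mathcal D_S$ into $\operatorname{dom}\mathcal D_1$ and $\operatorname{dom}\mathcal D_2$ respectively, with uniform bounds. This gives (b). For $u$ supported outside $C_1$ we get
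$$a\|u\|\le\|(\mathcal D_1(cu),\mathcal D_2(su))\|\le\|\mathcal D_Su\|+\frac{2\Lambda_0}{r}\big(\|\mathcal D_Su\|+\|u\|\big).$$
Take $\Lambda=\max(12,8\Lambda_0)$. The hypothesis lets us choose $r$ with $2\Lambda_0/r\le a/2$. Then (a) holds with $b=a/4$, and Proposition 4 applies. ∎

## 6. Proof of Theorem C

All operators below are of Dirac type for complete metrics. Their minimal and maximal realisations therefore agree, and estimates can be checked on $C_c^\infty$.

### 6.1 A Riccati substitution

Let $a>0$, and let $p$ be a smooth, real, nowhere vanishing function on an interval. Put
$$W=\frac{p'+p^2+a^2}{2p}.\tag{9}$$
Integration by parts gives, for compactly supported $u$,
$$\|u'+Wu\|^2=\|u'+Wu-pu\|^2+a^2\|u\|^2.$$
Replacing $p$ by $-a^2/p$ in (9) replaces $W$ by $-W$. So both $\partial_x+W$ and its formal adjoint are bounded below by $a$ on this interval.

A real solution of $y'+Wy=0$ satisfies
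$$(py^2)'=-(p^2+a^2)y^2.\tag{10}$$
Suppose that the interval is $[0,\infty)$ and $y\neq0$. If $p>0$, then (10) shows that $y\in L^2$. If $p<0$, the same argument with $-a^2/p$ shows that $1/y\in L^2$, and hence $y\notin L^2$.

### 6.2 Part 1

Let $\ell=\ell(a_1,a_2)$. Solve $\vartheta'=\Delta(\vartheta)$ with $\vartheta(0)=0$, so that $\vartheta(\ell)=\pi/2$. Regard $\Delta=\Delta(\vartheta(x))$ as a function on $(0,\ell)$. Then
$$\Delta'=(a_2^2-a_1^2)\sin\vartheta\cos\vartheta,\qquad a_1^2-\Delta^2=-\Delta'\tan\vartheta,\qquad a_2^2-\Delta^2=\Delta'\cot\vartheta.$$
Consider
$$p_1=-\Delta\tan\vartheta<0,\qquad p_2=\Delta\cot\vartheta>0.\tag{11}$$
We have $p_1'+p_1^2=-\Delta'\tan\vartheta-\Delta^2$ and $p_2'+p_2^2=\Delta'\cot\vartheta-\Delta^2$. Hence the pairs $(p_1,a_1)$ and $(p_2,a_2)$ give *the same* potential in (9), namely $W=\Delta'/\Delta$.

**The example on $\mathbb R$.** For $k\ge1$ choose $\varepsilon_k\in(0,\ell/2)$ with $\varepsilon_k\to0$, and put
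$$I_k=k(\ell+1)+(\varepsilon_k,\ \ell-\varepsilon_k).$$
Let $K^k$ be the closed interval between $I_k$ and $I_{k+1}$, and let $K^0=[-1,\inf I_1]$. Each $K^k$ has length at least $1$.

Choose smooth functions $p_1<0<p_2$ on $[0,\infty)$ that equal the corresponding translates of (11) on every $I_k$. Define $W_i$ on $[0,\infty)$ by (9), using $(p_i,a_i)$. Extend $W_i$ smoothly to $\mathbb R$ so that $W_i=-\max(a_1,a_2)$ on $(-\infty,-1]$. Put
$$T_i=\partial_x+W_i.$$
These operators differ by the pieces $K^k$, and $\operatorname{sep}=\ell$. By §6.1 on the right half-line, and directly on the left one, $\gamma(T_i)\ge a_i$.

Nonzero solutions of $T_i^*y=0$ grow exponentially at $-\infty$, so $\ker T_i^*=0$. Nonzero solutions of $T_iy=0$ decay exponentially at $-\infty$. By §6.1 they are square integrable at $+\infty$ for $i=2$, but not for $i=1$. Thus
$$\operatorname{ind}T_1=0,\qquad\operatorname{ind}T_2=1.$$

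Changing a single piece adds a compactly supported potential, which is relatively compact. So all $\nu_k=0$, by Proposition 2. Finally $\gamma(T_i)=a_i$ for both $i$. Otherwise $\ell(\gamma(T_1),\gamma(T_2))<\operatorname{sep}$, contradicting Theorem A.

**Higher dimensions.** Let $N$ be a flat torus and $D_N=d+d^*$. Let $\mu_0$ be the least absolute value of a nonzero eigenvalue of $D_N$. Choose a smooth function $\lambda(x)$ with $\mu_0\lambda\ge|W_1|+|W_2|+a_1+a_2$. On $\mathbb R\times N$, with the product density, put
$$D_i=\partial_x+W_i+\lambda D_N.$$
This is of Dirac type for the complete metric $dx^2+\lambda^{-2}g_N$. It is the direct sum of the operators $\partial_x+W_i+\lambda\mu$, where $\mu$ runs over the eigenvalues of $D_N$.

For $\mu\ne0$ the potential has constant sign and absolute value at least $a_1+a_2$. Pairing with $u$ and taking real parts shows that such a summand and its adjoint are bounded below by $a_1+a_2$. Hence
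$$\gamma(D_i)=a_i,\qquad \operatorname{ind}D_i=\dim\ker D_N\cdot\operatorname{ind}T_i.$$
The pieces $K^k\times N$ have separation $\ell$, and again all $\nu_k=0$. Since $\ker D_N\neq0$, the indices differ.

### 6.3 Part 2

In the example on $\mathbb R$, let $X_1=X_2$ be the union of the even pieces and $Y_1=Y_2$ the union of the odd ones. Then $w=\ell$.

For odd $k\ge3$, the operator $T_{12}$ has potential $W_1$ on $K^{k-1}$ and $W_2$ on $K^k$. Let $y_k$ be the solution of $T_{12}y_k=0$ that equals the translate of $1/\Delta$ on $I_k$. By (10) and the signs of $p_1,p_2$,
$$a_1^2\int_{K^{k-1}}y_k^2\le(|p_1|y_k^2)(\inf I_k),\qquad a_2^2\int_{K^k}y_k^2\le(p_2y_k^2)(\sup I_k).$$
Both right sides tend to zero, by (11) and $\varepsilon_k\to0$.

Take cut-offs $\chi_k$ equal to $1$ on $I_k$, supported in $K^{k-1}\cup I_k\cup K^k$, with $|\chi_k'|\le2$. Then $\|T_{12}(\chi_ky_k)\|\to0$, while $\|\chi_ky_k\|$ is bounded below. The supports leave every compact set. So $\gamma(T_{12})=0$, and $T_{12}$ is not Fredholm.

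### 6.4 Part 3

Put $h=a+b$ and $w=\pi/(2h)$. Consider the flat cylinder with coordinates $x\in\mathbb R/2w\mathbb Z$ and $y\in\mathbb R$. Choose:

- $\delta(y)=\frac w4(1+y^2)^{-1/2}$;
- a real $\omega_0\in C_c^\infty(-1,1)$ with integral $\pi$, and set $\omega(x,y)=\delta^{-1}\omega_0(x/\delta)$ for $|x|\le w$;
- a smooth real $\rho(y)$, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$.

With $\mathrm i=\sqrt{-1}$, define
$$D_{ij}=\partial_y-\mathrm i\partial_x+h+\rho(y)\big[-b+(i-1)\,\omega(x,y)+(j-1)\,\omega(x-w,y)\big].$$
These are the four operators of Theorem B for $X_i=\{|x|\le\delta(y)\}$ and $Y_i=\{|x-w|\le\delta(y)\}$. Since $\delta\to0$ at both ends, the neck has width $w$.

The mean of $\omega$ over each circle is $h$. So $g(x,y)=\int_{-w}^x(\omega(x',y)-h)\,dx'$ is a smooth function on the cylinder. It satisfies $\partial_yg=O(|\delta'|/\delta)$, which tends to zero as $|y|\to\infty$. Put
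$$\Phi=\rho(y)\big[(i-1)g(x,y)+(j-1)g(x-w,y)\big].$$
Then
$$e^{\mathrm i\Phi}D_{ij}e^{-\mathrm i\Phi}=\partial_y-\mathrm i\partial_x+h+\rho(y)\big((i+j-2)h-b\big)-\mathrm i\,\partial_y\Phi.$$
The last term vanishes at infinity, so it affects neither the gap nor the index.

Drop that term and expand in Fourier modes. The eigenvalues of $-\mathrm i\partial_x$ are $2hk$ with $k\in\mathbb Z$. On the $k$-th mode we obtain $\partial_y+W_k(y)$, where
$$W_k=(2k+1)h\quad(y\le0),\qquad W_k=(2k+i+j-2)h+a\quad(y\ge1).$$
The gap is the smallest absolute value of these constants. It equals $a$ if $i=j$, and $b$ if $i\ne j$.

A mode has index $1$ if $W_k$ passes from negative to positive, index $-1$ in the reverse case, and index $0$ otherwise. The two end values have different signs only when $i=j=2$ and $k=-1$, where $W_k$ passes from $-h$ to $a$. Hence
$$\operatorname{ind}D_{11}=\operatorname{ind}D_{12}=\operatorname{ind}D_{21}=0,\qquad\operatorname{ind}D_{22}=1,$$
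and (2) fails. ∎
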